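# On the path length and its tail sums in search trees with dependent keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent keys, the normalized path length of a binary search tree, which counts the comparisons made by quicksort, is a martingale. Régnier proved that it converges, Neininger found a central limit theorem for the error, and Sulzbach proved the law of the iterated logarithm. For dependent keys, both the martingale and the recursive structure are lost. We prove all three theorems for stationary sequences with exponentially decaying dependence and without clustering. These include Gaussian ARMA processes, Markov chains with transition densities bounded above and below, and the suffixes of a random text. Within this class, independent keys asymptotically minimize the error. For the suffixes of a Gibbs text we compute its variance. For fair coin tosses it is three times the classical one.

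## 1 Introduction and main results

Insert distinct keys $X_1,X_2,\dots$ successively into a binary search tree. Let $D_n$ be the depth of $X_n$, and let $P_n=D_1+\dots+D_n$ be the path length. It equals the number of key comparisons made by quicksort on $X_1,\dots,X_n$ if the first key of each list is the pivot and sublists keep their order. The fine theory of $P_n$ assumes that all orderings of the keys are equally likely. This fails for time series, and for the suffixes of a text, which are sorted in indexing and compression. We ask how much of the theory survives.

**Results in the literature.** For independent uniform keys, the mean of $P_n$ goes back to Hoare [12] and the limit law to Régnier [15] and Rösler [16]. Bindjeme and Fill [2] computed the mean square of the tail sum of Régnier's martingale. Neininger [14] showed that this tail sum is asymptotically normal with variance $2\log n/n$; see also Fuchs [8] and Grübel and Kabluchko [9]. Sulzbach [18], whose paper is our starting point, proved the law of the iterated logarithm and also treated recursive and preferential attachment trees.

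Much less is known for other inputs. Heights have been studied for Weyl sequences [5], Mallows permutations [1] and permuton samples [4]. In the analysis of quicksort on strings [7, 19], the strings are independent. The closest work is that of Devroye and Neininger [6] on suffix search trees, a data structure also studied in [13]. For a text of independent, equally likely letters they proved $\mathbf E D_n=2\log n+O((\log\log n)^2)$ and a weak law for $D_n$. We know of no limit law for the path length, even in this case.

**Probabilistic model.** Let $(\xi_t)_{t\in\mathbb Z}$ be independent and identically distributed, and let $X_i=f((\xi_{i+t})_{t\in\mathbb Z})$ have a continuous distribution. Only the order of the keys matters, so we take $X_i$ uniform on $[0,1]$. We assume that, for some $C,c>0$,

- **A1.** for every $L\ge0$ there is a function $f_L$ with $\mathbf E|X_0-f_L(\xi_{-L},\dots,\xi_L)|\le Ce^{-cL}$;
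- **A2.** $\mathbf P(|X_0-X_k|\le r)\le Cr^c$ for all $k\ge1$ and $r>0$.

Two families are of particular interest.

A sequence is *diffuse* if it satisfies A1 and $\mathbf P(X_0\in I,X_k\in J)\le Cr^{1+c}$ for all $k\ge1$ and all intervals $I,J$ of length $r$. Stationary Markov chains on $[0,1]$ whose transition density is bounded away from $0$ and $\infty$ are diffuse, by Doeblin's coupling. So are Gaussian ARMA processes after transformation of the marginals, by Gaussian hypercontractivity.

A *Gibbs text* is a stationary sequence $(\omega_i)_{i\in\mathbb Z}$ over a finite ordered alphabet with at least two letters such that
$$\mathbf P(\omega_0=e\mid\omega_1,\omega_2,\dots)=g(e\mid\omega_1\omega_2\cdots).$$
Here $\inf g>0$ and, for some $\theta<1$, we require $|g(e|x)-g(e|y)|\le C\theta^d$ whenever $x$ and $y$ share their first $d$ letters. Memoryless texts and Markov texts with positive transition probabilities are examples. The keys are the suffixes $\omega_i\omega_{i+1}\cdots$ in lexicographic order, mapped to $[0,1]$ by their distribution function. We write $g(w|x)$ for the conditional probability that the suffix $x$ is preceded by the word $w$, and put
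$$\pi_k=\mathbf E\,g(\omega_1\cdots\omega_k\mid\omega_{k+1}\omega_{k+2}\cdots).$$

**Object of study.** We consider
$$S_n=\frac{P_n-\mathbf EP_n}{n}.$$
There is no martingale property to ensure that $S_n$ converges. Once a limit $S$ is found, we still call $S_n-S$ the tail sum, and write $s_n^2=\mathbf E(S_n-S)^2$.

**Main results.** Throughout, $\mathcal N$ is a standard normal random variable.

**Theorem 1.** *Assume A1 and A2.*

*(i) There is a constant $\kappa$ with $\mathbf ED_n=2\log n+\kappa+o(1)$. The sequence $S_n$ converges almost surely, and in $L_p$ for all $p<\infty$, to a limit $S$ with $\operatorname{Var}S>0$.*

*(ii) We have $(2-o(1))\log n\le ns_n^2\le(\log n)^{O(1)}$. In distribution and with all moments,*
$$\frac{S_n-S}{s_n}\to\mathcal N .$$

*(iii) Almost surely,*
$$\limsup_{n\to\infty}\frac{S_n-S}{s_n\sqrt{2\log\log n}}=1,\qquad\liminf_{n\to\infty}\frac{S_n-S}{s_n\sqrt{2\log\log n}}=-1 .$$

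In particular, $(P_n-2n\log n)/n$ converges almost surely and $\operatorname{Var}P_n\sim n^2\operatorname{Var}S$. Independent keys attain the lower bound in (ii). The next theorem shows that dependence can strictly increase the tail sum.

**Theorem 2.** *Diffuse sequences and the suffixes of Gibbs texts satisfy A1 and A2, and $s_n^2\sim\sigma^2\log n/n$. For diffuse sequences $\sigma^2=2$. For Gibbs texts,*
$$\sigma^2=2+4\sum_{k\ge1}\pi_k .$$

| Keys | $\sigma^2$ |
|---|---|
| Independent, or diffuse | $2$ |
| Suffixes of a memoryless text, $q=\mathbf P(\omega_1=\omega_2)$ | $2(1+q)/(1-q)$ |
| $b^ix \bmod 1$, with $x$ uniform and $b\ge2$ an integer | $2(b+1)/(b-1)$ |

For example, for almost every $x$ the keys $2^ix\bmod1$ satisfy
$$\limsup_{n\to\infty}\sqrt{\frac n{\log n\log\log n}}\,(S_n-S)=2\sqrt3,$$
whereas the constant for independent keys is $2$. We do not identify $\kappa$ or the law of $S$. Nor do we claim that $ns_n^2/\log n$ converges under A1 and A2 alone.

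**Two martingale inequalities.** We write $\bar F=F-\mathbf EF$. If $F$ is a function of independent variables, $\nabla_tF$ denotes its change when the $t$-th variable is replaced by an independent copy.

**Proposition 3.** *Let $(\zeta_a)$ be a finite sequence of martingale differences.*

*(i) For $p\ge2$, we have $\|\sum\zeta_a\|_p^2\le C_p\sum\|\zeta_a\|_p^2$ and $\|\bar F\|_p^2\le C_p\sum_t\|\nabla_tF\|_p^2$.*

*(ii) If $v^2=\sum\mathbf E\zeta_a^2>0$, then*
$$\sup_x\Big|\mathbf P\Big(\sum\zeta_a\le vx\Big)-\mathbf P(\mathcal N\le x)\Big|\le Cv^{-4/5}\Big(\sum\mathbf E\zeta_a^4+\operatorname{Var}\sum\zeta_a^2\Big)^{1/5}.$$

Part (i) follows from Burkholder's inequality, applied in the second case to the Doob martingale of $F$. Part (ii) is due to Heyde and Brown [11]; see also [10]. It is often stated with the sum of the conditional variances in place of $\sum\zeta_a^2$. The difference of these two sums has second moment at most $\sum\mathbf E\zeta_a^4$.

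**Tools in the proof: backwards analysis.** Let $I_i$ be the component of $[0,1]\setminus\{X_1,\dots,X_{i-1}\}$ containing $X_i$, and let $G_i$ be its length. For $i<j$, the key $X_i$ is an ancestor of $X_j$ exactly when $X_j\in I_i$. Put
$$A_m=\sum_{i\le m}G_i,\qquad T_m=\sum_{i>m}\bar G_i,\qquad M_n=\sum_{i<j\le n}\big(\mathbf 1_{\{X_j\in I_i\}}-G_i\big).$$
We shall see that the series $T_m$ converges, and we define $S=T_0$. Since $P_n=M_n+\sum_{i\le n}(n-i)G_i$,
$$Z_n:=n(S_n-S)=\bar M_n-\sum_{0\le m<n}T_m=\bar M_n-\sum_{i\ge1}(i\wedge n)\bar G_i.\tag{1}$$

We approximate the keys by a sequence of independent blocks, combining Bernstein's blocking with the coupling of inputs used, for instance, by Wu [20]. Among $a$ such blocks, each is equally likely to contain the right neighbour of a given point, whatever the dependence inside a block. This is the principle of backwards analysis [17]. It turns the block version of (1) into a sum of martingale differences, with time running backwards through the ancestors. The main work is to bound the approximation error below the scale $\sqrt{n\log n}$.

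## 2 Proof of Theorems 1 and 2

### 2.1 Preliminaries

We may assume $c\le1$. We work on a scale $N\to\infty$ and set
$$\ell=\log N,\quad L=\lceil\ell\log\ell\rceil,\quad B=\lceil e^{(\log\ell)^2}\rceil,\quad a_0=B^{\lceil5/c\rceil},\quad m_0=a_0B,\quad H=N^6B .$$
Constants may depend on the model and on the order $p$ of a moment. All estimates are uniform in the indices involved. We write $x\lesssim y$ if $x\le C\ell^Cy$ for some constant $C$.

A quantity is *negligible* if it is $O(\ell^{-p})$ for every $p$, and $\varepsilon$ stands for any such quantity. Thus $1/B$ is negligible, although $m_0=N^{o(1)}$. An event is *overwhelming* if it fails with probability $O(N^{-p})$ for every $p$. Our functionals of the first $H$ keys are bounded by powers of $N$. In moment estimates we may therefore assume that overwhelming events occur.

*Finite range.* Let $\eta_t=(\xi_t,\xi^{(t)},\upsilon_t)$, where the $\xi^{(t)}$ are copies of the whole sequence $\xi$, the $\upsilon_t$ are uniform, and all are independent. Let $\mathcal G_t=\sigma(\eta_s:s\le t)$. Define $U_i$ like $X_i$, but with $\xi_t$ replaced by $\xi^{(i)}_{t-i}$ for $|t-i|>L$. Then $U_i$ is uniform and depends only on $\eta_{i-L},\dots,\eta_{i+L}$.

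By A1 and A2, it is overwhelming that $|U_i-X_i|\le e^{-cL/2}$ and $|X_i-X_j|>2e^{-cL/2}$ for all distinct $i,j\le H$. Hence we may, and do, compute $I_i$, $G_i$ and $M_n$ from the keys $U$ when $i,n\le H$.

Block $a$ consists of the indices in $((a-1)B,aB]$. An index $i$ is *inner* if $[i-L,i+L]$ lies in its block, and *outer* otherwise. Put $Y_i=U_i$ for inner $i$ and $Y_i=\upsilon_i$ for outer $i$. The vectors $\mathbf Y_a=(Y_i:i\text{ in block }a)$ are independent and identically distributed. From now on distances are measured on the circle $\mathbb R/\mathbb Z$, unless written with $|\cdot|$. Both $U$ and $Y$ satisfy A2 for this distance and $r\ge1/H$.

*Regularity.* It is overwhelming that, for all $m\le H$ and all intervals $I$,
$$\big|\#\{i\le m:U_i\in I\}-m|I|\big|\le\ell^4\big(1+\sqrt{m|I|}\big),\tag{2}$$
and likewise for $Y$. Indeed, the keys in one residue class modulo $2L+1$ are independent. By Bernstein's inequality, their count deviates from its mean by more than $\ell^2(1+\sqrt{m|I|})$ with probability at most $2e^{-\ell^2/3}$. A union bound over intervals with endpoints in $H^{-1}\mathbb Z$ and monotonicity give (2).

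Let $\rho_m=\ell^9/m$. For both sequences, (2) implies the following.

- **R1.** An arc containing none of the first $\lfloor m/2\rfloor$ keys has length at most $\rho_m$. In particular, $G_i\le\rho_i$.
- **R2.** For every point $x$, the number of $i\le H$ whose key is within $3\rho_i$ of $x$ is $\lesssim1$. In particular, $x$ lies in $\lesssim1$ of the intervals $I_i$.

Resampling $\eta_t$ affects only the keys with $|i-t|\le L$. We call their $O(L)$ old and new positions the *moved points*. Each is uniform and independent of the keys with $|i-t|>3L$. We may assume (2) both before and after resampling. Then R1 and R2 give:

- **R3.** If $I_i$ or an indicator $\mathbf 1_{\{U_j\in I_i\}}$ changes, then $U_i$ is within $\rho_i$ of a moved point. This happens for $\lesssim1$ indices $i$.

**Lemma 4.** *The series $T_m$ converges almost surely and in every $L_p$, and $\|T_m\|_p\lesssim(m+1)^{-1/2}$ for $m\le H$. Moreover,*
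$$\|Z_{n'}-Z_n\|_p\lesssim\sqrt{n'-n},\qquad0\le n\le n'\le2N^2.\tag{3}$$

*Proof.* First take $N=m\le m'\le2m$. By R1 and R3, $|\nabla_t(A_{m'}-A_m)|\lesssim1/m$, and only $O(m)$ values of $t$ matter. Thus $\|\bar A_{m'}-\bar A_m\|_p\le Cm^{-1/2}(\log m)^C$. Summing over dyadic ranges gives convergence in $L_p$ and the bound on $T_m$. The Borel–Cantelli lemma with $p=4$ gives almost sure convergence.

By (1), it remains to prove (3) for $\bar M$. Let $d_j=M_j-M_{j-1}$ and $\mu_j=\mathbf E[d_j|\mathcal G_{j-4L}]$. We have $|d_j|\lesssim1$. Along each residue class modulo $5L$, the variables $d_j-\mu_j$ are martingale differences. Their sum over $n<j\le n'$ therefore has norm $\lesssim\sqrt{n'-n}$.

It now suffices to show $\|\bar\mu_j\|_p\lesssim j^{-1/2}$, and we may assume $j>10L$. If $i<j-2L$, then $I_i$ is $\mathcal G_{j-L-1}$-measurable, while $U_j$ is independent of this $\sigma$-field. Such $i$ contribute nothing to $\mu_j$. The remaining terms $G_i$ sum to $\lesssim1/j$. This leaves
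$$R_j=\sum_{j-2L\le i<j}\mathbf 1_{\{U_j\in I_i\}}.$$
For $t\le j-4L$, resampling $\eta_t$ changes $R_j$ only if a moved point is within $\rho_{j-2L}$ of $U_j$. The key $U_j$ is independent of the $\sigma$-field generated by $\mathcal G_{j-4L}$ and the moved points. Hence $\|\nabla_t\mathbf E[R_j|\mathcal G_{j-4L}]\|_p\lesssim1/j$, and Proposition 3(i) completes the proof. ∎

By (3), $\|S_n-S\|_p\le Cn^{-1/2}(\log n)^C$. This proves the convergence in Theorem 1(i) and the upper bound on $s_n$.

The earliest keys need an estimate that loses no power of $\ell$. Let $E_n$ be the part of the sum $M_n$ with $i\le m_0$.

**Lemma 5.** *For $N/2\le n\le2N^2$, we have $\|E_n\|_p\le C\sqrt n\,(\log\ell)^C$.*

*Proof.* Put $\psi=\sum_{i\le m_0}\mathbf 1_{I_i}$, a step function with at most $m_0$ jumps. By R2, applied with $m_0$ in the role of $N$, the $L_p$-norm of $\max\psi$ is at most $C(\log m_0)^C$.

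The terms with $j\le m_0+2L$ contribute $O(m_0^2)$. The later keys are independent of $\psi$. We may therefore regard $\psi$ as fixed and, up to an overwhelming event, consider $\sum_j(\psi(X_j)-\int\psi)$.

By A1, resampling $\xi_t$ changes $\psi(X_j)$ with probability at most $Cm_0e^{-c|j-t|/2}$. Hence $\|\nabla_t\psi(X_j)\|_p\le\delta_{j-t}\max\psi$, where
$$\delta_k=(1\wedge Cm_0e^{-c|k|/2})^{1/p},\qquad\sum_k\delta_k=O(\log m_0).$$
Now use Proposition 3(i), the bound $\sum_t(\sum_{j\le n}\delta_{j-t})^2\le n(\sum_k\delta_k)^2$, and $\log m_0=O((\log\ell)^2)$. ∎

### 2.2 The block martingale

From now on, $a$ ranges over $a_0<a\le N^6$, and $r_a=\rho_{aB}$. Let $\mathcal I$ be the set of multiples of $B$ in $[N/2,2N^2]$.

For a point $x$ on the circle, let $\phi_a^+(x)$ indicate that its right neighbour among $Y_1,\dots,Y_{aB}$ belongs to block $a$. Define $\phi_a^-$ with the left neighbour, and put
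$$\phi_a=\phi_a^++\phi_a^-,\qquad W_a=\int\phi_a .$$
By R1, each $\phi_a^\pm$ is the indicator of at most $B$ arcs of length at most $r_a$, so $W_a\lesssim1/a$. By R2, $\sum_a\phi_a(x)\lesssim1$. For $n\in\mathcal I$, define
$$\zeta_{a,n}=\sum_{aB<j\le n}(\phi_a(Y_j)-W_a)-(aB\wedge n)\Big(W_a-\frac2a\Big),$$
$$\tilde Z_n=\sum_a\zeta_{a,n},\qquad\tilde T_n=\sum_{aB>n}\Big(W_a-\frac2a\Big).$$

Let $\mathcal R_a$ be the $\sigma$-field of events in the blocks that are invariant under permutations of $\mathbf Y_1,\dots,\mathbf Y_a$. Then $\phi_a$ is $\mathcal R_{a-1}$-measurable. Exactly one of the first $a$ blocks contains a given neighbour of $x$. Hence $\mathbf E[\phi_a(x)|\mathcal R_a]=2/a$, also for $x=Y_j$ with $j>aB$. It follows that both $\zeta_{a,n}$ and $W_a-2/a$ are martingale differences as $a$ decreases.

**Lemma 6.** *For $n\in\mathcal I$,*
$$\|Z_n-\bar E_n-\tilde Z_n\|_2\le\varepsilon\sqrt n,\qquad\|T_n-\tilde T_n\|_2\le\varepsilon/\sqrt n .$$
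*Moreover, $\sum_a|\mathbf E[A_{aB}-A_{(a-1)B}]-2/a|\le\varepsilon$.*

*Proof.* We first locate the places where the two models differ. Call an index $k>m_0$ *crowded* if, in $U$ or in $Y$, its key is within $2\rho_k$ of the key of some $j\ne k$ with $|j-k|\le B$. By A2, this has probability $\lesssim Bk^{-c}\le B^{-4}$. Call $k$ *special* if it is outer or crowded. Put
$$e_a=\sum_{i\text{ in block }a}\mathbf 1_{I_i}-\phi_a .$$

By R1, $e_a(x)$ is determined by those keys of the two sequences that have index at most $aB$ and lie within $r_a$ of $x$. Its absolute value is at most twice the number of these keys in block $a$.

Suppose that none of these keys is special and that $x$ is not within $r_a$ of $0$. Then the two sequences agree near $x$, and at most one key of block $a$ is there. Its interval contains $x$ exactly when it is a neighbour of $x$. Hence $e_a(x)=0$.

Call a point *clean* if it is not within $2\rho_{m_0}$ of $0$, nor within $2\rho_{k\vee m_0}$ of $U_k$ or $Y_k$ for any special $k\le H$. For every $a$, the function $e_a$ vanishes within distance $r_a$ of a clean point. An independent uniform point fails to be clean with probability at most
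$$4\rho_{m_0}+8\sum_{k\le H}\rho_{k\vee m_0}\mathbf P(k\text{ is special})\lesssim1/B.\tag{4}$$
Since $\sum_a|e_a|\lesssim1$, we obtain
$$\mathbf E\int\sum_a|e_a|\le\mathbf E\int\Big(\sum_a|e_a|\Big)^2\lesssim1/B.\tag{5}$$
This proves the last assertion of the lemma.

Let $\Omega_t$ be the event that all points moved by resampling $\eta_t$ are clean, both before and after resampling. Suppose that $t\in[1,H]$ is at distance more than $3L$ from every outer index. This excludes only $O(L)$ values per block. The moved points are then independent of the outer keys. They are also independent of the position and crowdedness of every $k$ with $|k-t|>B+3L$. The probability that one of the remaining $k$ is crowded is $\lesssim B^{-3}$. As in (4), we get $\mathbf P(\Omega_t^c)\lesssim1/B$. Summing over all $1-L\le t\le H+L$,
$$\sum_t\Big(\frac n{n+|t|}\Big)^2\mathbf P(\Omega_t^c)\lesssim\frac nB.\tag{6}$$

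*The gap sums.* Let $F=\sum_a\lambda_a\int e_a$ with $0\le\lambda_a\le aB\wedge n$. The function $e_a$ changes only if $aB\ge t-L$, and only within $r_a$ of a moved point. Thus $\nabla_tF=0$ on $\Omega_t$. In general, $\int|\nabla_te_a|$ is at most $4r_a$ times the number of old and new keys of block $a$ within $2r_a$ of a moved point. By R2,
$$|\nabla_tF|\lesssim\max_{aB\ge t-L}\lambda_ar_a\lesssim\frac n{n+|t|}.$$
So $\operatorname{Var}F\lesssim n/B$ by (6).

Note that $n\|T_H\|_2\lesssim1$. The choice $\lambda_a=n\mathbf 1_{\{aB>n\}}$ now gives the assertion on $T_n$. The choice $\lambda_a=aB\wedge n$ gives
$$\Big\|\sum_i(i\wedge n)\bar G_i-\sum_a(aB\wedge n)\Big(W_a-\frac2a\Big)\Big\|_2\le\varepsilon\sqrt n .$$
Here the indices $i\le m_0$ cost $O(m_0^2)$, and rounding the weights costs $\lesssim B$.

*Near pairs.* It remains to treat $M_n-E_n$. Call a pair $m_0<i<j\le n$ near if $i$ and $j$ lie in the same block or $j-i\le2L$, and far otherwise. The terms $G_i$ of the near pairs sum to $\lesssim B$. Let $R$ be the sum of their indicators.

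By (2), each $i$ contributes $\lesssim1$ to $R$. So $|\nabla_tR|\lesssim1$ by R3, and $\nabla_tR=0$ for $t>n+L$. If an indicator changes, then $i$ is crowded before or after resampling, and $U_i$ is within $\rho_i$ of a moved point. Thus $\nabla_tR=0$ on $\Omega_t$, and (6) gives $\operatorname{Var}R\lesssim n/B$.

*Far pairs.* For $j\le n$, let
$$\Delta_j=\sum_{i:\,(i,j)\text{ far}}\big(\mathbf 1_{\{U_j\in I_i\}}-G_i\big)-\sum_{aB<j}\big(\phi_a(Y_j)-W_a\big).$$
This variable is $\mathcal G_{j+L}$-measurable and satisfies $|\Delta_j|\lesssim1$. Both sums are centred given $\mathcal G_{j-L-1}$. For the second sum, note that $Y_j$ is independent of the $\sigma$-field generated by $\mathcal G_{j-L-1}$ and the earlier blocks. Hence $\Delta_j$ and $\Delta_k$ are orthogonal for $|j-k|>2L$.

If $[j-2L,j+2L]$ lies in one block, then $\Delta_j=e(U_j)-\int e$, where $e=\sum_{aB<j}e_a$ is independent of $U_j$. By (5), $\mathbf E\Delta_j^2\lesssim1/B$. There are only $O(nL/B)$ other indices $j$. Thus $\mathbf E(\sum_j\Delta_j)^2\lesssim n/B$.

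The three estimates and (1) prove the first assertion. ∎

We can now evaluate the mean. Lemma 6 gives
$$\mathbf EA_{m'}-\mathbf EA_m=2\log(m'/m)+O(1/\ell),\qquad N\le m\le m'\le N^2 .$$
The errors are summable along $N=2^{2^k}$, so $\mathbf EA_m-2\log m$ converges. With $N=n$, R1 and A2 give $\mathbf ER_n\lesssim n^{-c}$. Hence $\mathbf ED_n-\mathbf EA_{n-1}=\mathbf Ed_n\to0$. This proves the expansion in Theorem 1(i).

Next we compute second moments. Put $v_n=\|\tilde Z_n\|_2$, $w_a=\operatorname{Var}W_a$ and
$$u_a=\frac1B\,\mathbf E\Big(\sum_{j\text{ in block }a+1}(\phi_a(Y_j)-W_a)\Big)^2 .$$
Different values of $a$ give orthogonal terms. Given the first $a$ blocks, the sums over later blocks in $\zeta_{a,n}$ are independent and centred. Therefore, for $n\le n'$ in $\mathcal I$,
$$\mathbf E\tilde Z_n\tilde Z_{n'}=\sum_a(n-aB)^+u_a+\sum_a(aB\wedge n)(aB\wedge n')\,w_a.\tag{7}$$

For $j,k$ in block $a+1$, put $\nu_a(j,k)=a\,\mathbf E\phi_a(Y_j)\phi_a(Y_k)$. Since $0\le\phi_a\le2$ and $\mathbf E\phi_a(x)=2/a$, we have $0\le\nu_a(j,k)\le4$ and $\nu_a(j,j)\ge2$. As $\mathbf EW_a^2\lesssim a^{-2}$,
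$$au_a=\frac1B\sum_{|j-k|\le2L}\nu_a(j,k)+O(\varepsilon).\tag{8}$$
In particular, $2-\varepsilon\le au_a\le CL$. The nonnegativity of the off-diagonal terms in (8) is the reason why independent keys are extremal.

**Lemma 7.** *For $n\le n'$ in $\mathcal I$, we have $v_n^2\ge(2-o(1))\,n\log n$ and $0\le\mathbf E\tilde Z_n\tilde Z_{n'}\lesssim nB$. If $n'\le2n$, then*
$$\|\tilde Z_{n'}-\tilde Z_n\|_2^2\le C\log\ell\cdot\frac{n'-n}n\,v_n^2 .\tag{9}$$

*Proof.* The first two claims follow from (7), (8), $w_a\lesssim a^{-2}$ and $\log m_0=o(\ell)$. By (7), the left side of (9) is at most
$$(n'-n)\sum_{aB<2n}u_a+\Big(\frac{n'-n}n\Big)^2\sum_a(aB\wedge n)^2w_a .$$
The last sum is at most $v_n^2$. Also $\sum_{aB\le n/2}u_a\le2v_n^2/n$. The remaining $u_a$ sum to $O(L)$, which is $O(\log\ell)\,v_n^2/n$. ∎

### 2.3 Normal approximation and the law of the iterated logarithm

**Lemma 8.** *Let $n,n'\in\mathcal I$ and $|\lambda|,|\lambda'|\le1$. Put $Z=\lambda\tilde Z_n/\sqrt n+\lambda'\tilde Z_{n'}/\sqrt{n'}$ and $v=\|Z\|_2$. Then $Z$ and $\mathcal N$ can be coupled so that $\mathbf E|Z-v\mathcal N|\le\varepsilon$.*

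*Proof.* Write $Z=\sum_a\zeta_a$, where $\zeta_a$ is the corresponding combination of $\zeta_{a,n}$ and $\zeta_{a,n'}$. Applying (2) to each arc of $\phi_a^\pm$ gives $|\zeta_{a,n}|\lesssim\sqrt{nB/a}$. Thus $|\zeta_a|\lesssim\sqrt{B/a}$ and $\sum\mathbf E\zeta_a^4\lesssim B^2/a_0$.

Now resample the whole block $\mathbf Y_b$, and consider the change in $V=\sum\zeta_a^2$.

For $a\ge b$, the term $\zeta_a$ changes only if $\phi_a$ does. This requires a key of block $a$ within $r_a$ of an old or new key of block $b$. By R2, it happens for $\lesssim B$ values of $a$. These terms change $V$ by $\lesssim B^2/(b\vee a_0)$.

For $a<b$, the function $\phi_a$ is unchanged, and $\zeta_{a,n}$ is affected only if $n\ge bB$. Since $\sum_a\phi_a\lesssim1$, the changes of these $\zeta_a$ have absolute sum $\lesssim\sqrt{B/b}$. They change $V$ by $\lesssim B/\sqrt{a_0b}$.

Summing the squares over $b$ gives $\operatorname{Var}V\lesssim B^4/a_0\le1/B$.

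If $v<B^{-1/8}$, the lemma is trivial. Otherwise, Proposition 3(ii) shows that the distribution functions of $Z/v$ and $\mathcal N$ differ by $\lesssim B^{-1/10}$. By Chebyshev's inequality, they also differ by at most $x^{-2}$ at $x$. The integral of their absolute difference, which is the minimal $L_1$-distance, is therefore negligible. Finally, $v\lesssim1$ by Lemmas 4–6. ∎

*Proof of Theorem 1(ii).* Let $n\in\mathcal I$. By Lemmas 6 and 8, $(Z_n-\bar E_n)/v_n$ can be coupled with $\mathcal N$ at negligible $L_1$-distance. All its $L_p$-norms are $\lesssim1$. By Hölder's inequality, the distance is negligible in every $L_p$. By Lemmas 5 and 7, $\bar E_n/v_n\to0$ in every $L_p$.

Hence $Z_n/v_n\to\mathcal N$ with all moments, and
$$ns_n\sim v_n\quad\text{uniformly in }n\in\mathcal I.\tag{10}$$
By (3), rounding $n$ to a multiple of $B$ has no effect on these statements. Lemma 7 gives the lower bound on $s_n$. ∎

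*Proof of Theorem 1(iii).* We take $N=2^{2^k}$, so the intervals $[N,N^2]$ cover all large $n$. On such an interval, $\log\log n=\log\ell+O(1)$. Fix $\alpha\in(0,1)$. Probabilities of order $\ell^{-\alpha}$ are summable in $k$, so events of this size may be discarded.

By Lemmas 5 and 6, for every $n\in\mathcal I$,
$$\mathbf P\big(|Z_n-\tilde Z_n|>\ell^{1/4}\sqrt n\big)\le\varepsilon.\tag{11}$$
By Lemma 8, the variables $Z$ considered there satisfy
$$\mathbf P(|Z|>vu+1/\ell)\le2e^{-u^2/2}+\varepsilon,\qquad u\ge0.\tag{12}$$

For the upper bound, we use the nested grids
$$\mathcal J_s=\big\{B\lfloor N2^{i/2^s}/B\rfloor:0\le i\le2^s\log_2(2N)\big\},\qquad s_0\le s\le s_1 .$$
Here $2^{s_0}\asymp(\log\ell)^3$ and $2^{s_1}\asymp\ell^{K}$, with $K$ a large constant. The grid $\mathcal J_s$ has $O(2^s\ell)$ points, with consecutive ratios $1+O(2^{-s})$.

By (12), outside an event of probability $O(\ell^{-\alpha})$, all $n\in\mathcal J_{s_0}$ satisfy
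$$|\tilde Z_n|\le(1+\alpha+o(1))\,v_n\sqrt{2\log\ell}.$$

Link each point of $\mathcal J_{s+1}$ to the largest point of $\mathcal J_s$ not exceeding it. Apply (9) and (12) to all links, with $u^2=2(K+3)\log\ell$. Outside an event of probability $O(1/\ell)$, the oscillation of $\tilde Z$ over the points of $\mathcal J_{s_1}$ in each cell of $\mathcal J_{s_0}$ is at most
$$Cv_n\sum_{s\ge s_0}2^{-s/2}\log\ell+o(v_n)=o(v_n).$$
By (9), $v_n$ itself varies only by a factor $1+o(1)$ in such a cell. By (11), we may replace $\tilde Z$ by $Z$ on $\mathcal J_{s_1}$.

For consecutive points $n<n'$ of $\mathcal J_{s_1}$, dyadic decomposition and (3) give
$$\mathbf E\max_{n\le j\le n'}|Z_j-Z_n|^4\lesssim(n'-n)^2 .$$
The probability that one of these maxima exceeds $\sqrt n$ is therefore $\lesssim2^{-s_1}$. This is $O(1/\ell)$ if $K$ is large. Together with (3) and (10), we obtain, almost surely,
$$\limsup_{n\to\infty}\frac{|S_n-S|}{s_n\sqrt{2\log\log n}}\le1+\alpha .$$

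For the lower bound, choose $n_1<\dots<n_R$ in $\mathcal I\cap[N,N^2]$ with consecutive ratios $B^3$ and $R\asymp\ell/(\log\ell)^2$. By Lemma 7, the variables $F_i=\tilde Z_{n_i}/v_{n_i}$ have negligible correlations. Lemma 8 then gives, for $i\ne j$ and all real $s,t$,
$$\big|\mathbf Ee^{\mathrm i(sF_i+tF_j)}-e^{-(s^2+t^2)/2}\big|\le\varepsilon(1+|s|+|t|)^2 .$$

Fix a smooth function $\varphi\not\equiv0$ with values and support in $[0,1]$. Put $u=(1-\alpha)\sqrt{2\log\ell}$ and
$$\mu=\mathbf E\varphi(\mathcal N-u)=\ell^{-(1-\alpha)^2+o(1)}.$$
By Fourier inversion, the variables $\varphi(F_i-u)$ have mean $\mu+O(\varepsilon)$ and negligible covariances. Since $R\mu\ge\ell^\alpha$ for large $N$, Chebyshev's inequality shows that their sum vanishes with probability $O(\ell^{-\alpha})$.

Thus, almost surely, for every large $k$ some $F_i$ is at least $u$. The same holds for $-F_i$. Now apply (10) and (11), and let $\alpha\downarrow0$. ∎

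### 2.4 Gaps and the non-degeneracy of the limit

Let $\chi_a(x,y)$ be $a$ times the probability that a block has a key within $3r_a$ of $x$ and a key within $3r_a$ of $y$. The constant $c'>0$ below may decrease from line to line.

**Lemma 9.** *Let $m=aB\ge\sqrt N$. Then*
$$\|\mathbf E[W_a|\mathbf Y_a]-2/a\|_2\le N^{-c'}/a,\qquad w_a\ge(2-o(1))B/m^2 .$$
*Moreover, for every $k_0\ge1$, with $j,k$ ranging over one block,*
$$m^2w_a\le Ck_0B+C\ell^C\sum_{|j-k|>k_0}\mathbf E\chi_a(Y_j,Y_k).\tag{13}$$

*Proof.* Let $\gamma^\pm(x)$ be the distances from $x$ to its two neighbours among the first $a-1$ blocks, truncated at $r_a$. Put $\gamma=\gamma^++\gamma^-$. Unless block $a$ contains a crowded index, which has probability $\lesssim B^2m^{-c}$, we have
$$W_a=\sum_{j\text{ in block }a}\gamma(Y_j).$$

Let $p(J)$ be the probability that a block meets the arc $J$. For $J=[x-s,x+t]$ with $s,t<r_a$, Bonferroni's inequalities and A2 give
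$$p(J)\le B(s+t),\qquad\int\big(B(s+t)-p(J)\big)\,dx\le CB^2r_a^{1+c}.$$
Hence
$$\mathbf P(\gamma^-(x)>s,\ \gamma^+(x)>t)=(1-p(J))^{a-1}$$
differs from $e^{-m(s+t)}$ by at most $N^{-c'}$ on average over $x$. Integrating over $s$ and $t$ yields
$$\int|m\,\mathbf E\gamma(x)-2|\,dx+\int|m^2\operatorname{Var}\gamma(x)-2|\,dx\le N^{-c'}.\tag{14}$$

As $m\gamma\lesssim1$, the first claim follows. With $\Gamma(x,y)=\operatorname{Cov}(\gamma(x),\gamma(y))$, conditioning on $\mathbf Y_a$ also gives
$$m^2w_a=m^2\sum_{j,k}\mathbf E\,\Gamma(Y_j,Y_k)+o(1).$$
By (14), the diagonal terms satisfy $m^2\mathbf E\Gamma(Y_j,Y_j)=2+o(1)$. By Cauchy–Schwarz, no term exceeds $3$.

Next, $\Gamma(x,y)$ is a sum of four integrals over $[0,r_a]^2$. Each integrand is the covariance of the events that an arc $J$ at $x$ and an arc $J'$ at $y$ are empty. Let $p=p(J)$ and $p'=p(J')$, and let $p''$ be the probability that a block meets both arcs. The covariance equals
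$$(1-p-p'+p'')^{a-1}-(1-p-p'+pp')^{a-1},$$
so it lies in $[-app',ap'']$. Since $p,p'\lesssim1/a$, we obtain $-m^2\Gamma\lesssim1/a$ and $m^2\Gamma\lesssim\chi_a$. The first bound gives the lower estimate for $w_a$, and the second gives (13). ∎

*End of the proof of Theorem 1(i).* Suppose that $\operatorname{Var}S=0$, so that $S=0$. Let $b=\lceil N/B\rceil$ and $n=bB$. Then $T_{n-L}=-\bar A_{n-L}$, and $A_{n-L}$, computed from $U$, is $\mathcal G_n$-measurable. Since $\|T_n-T_{n-L}\|_2\lesssim1/n$, Lemma 6 yields
$$\|\tilde T_n-\Psi\|_2\le\varepsilon/\sqrt n,\qquad\text{where }\Psi=\mathbf E[\tilde T_n|\mathbf Y_1,\dots,\mathbf Y_b].$$

The function $\Psi$ is symmetric in its $b$ arguments, and $\operatorname{Var}\Psi\le\ell^K/n$ for some constant $K$. Put $b'=\lceil\ell^{K+1}\rceil b$ and $n'=b'B$. Then $\tilde T_{n'}=\mathbf E[\tilde T_n|\mathcal R_{b'}]$, and $\mathbf E[\Psi|\mathcal R_{b'}]$ is the $U$-statistic with kernel $\Psi$. In the Hoeffding decomposition, this averaging multiplies the variance of the component of order $s$ by $\binom bs/\binom{b'}s\le(b/b')^s$. Therefore
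$$\operatorname{Var}\mathbf E[\Psi|\mathcal R_{b'}]\le\frac{b^2}{b'}\operatorname{Var}\mathbf E[\Psi|\mathbf Y_1]+\frac1{\ell n'} .$$

Define the analogue of $W_a$ for each of the first $a$ blocks. These $a$ quantities add up to $2$. By symmetry, $\mathbf E[W_a|\mathbf Y_1]-2/a$ therefore has the law of
$$-\frac{\mathbf E[W_a|\mathbf Y_a]-2/a}{a-1}.$$
Lemma 9 gives $\|\mathbf E[\Psi|\mathbf Y_1]\|_2\le N^{-c'}/b$. Altogether, $\operatorname{Var}\tilde T_{n'}=o(1/n')$.

On the other hand, Lemma 9 gives $\operatorname{Var}\tilde T_{n'}=\sum_{a>b'}w_a\ge(2-o(1))/n'$. This is a contradiction. ∎

### 2.5 The variance constant

**Lemma 10.** *Diffuse sequences and the suffixes of Gibbs texts satisfy A1 and A2. Let $X'$ be an independent copy of $X$. After decreasing $c$, we have, for all $k\ge1$, $l\in\mathbb Z$ and $r>0$,*
$$\mathbf P\big(|X_0-X_0'|\le r,\ |X_k-X_l'|\le r\big)\le Cr\big(r^c+e^{-ck}\mathbf 1_{\{l=k\}}\big).\tag{15}$$
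*In the diffuse case the exponential term can be omitted.*

*Proof.* In the diffuse case, A2 follows by covering the strip around the diagonal with $O(1/r)$ squares. Conditioning on $X'$ gives (15).

Now consider a Gibbs text. Let $\delta=\inf g$, and enlarge $\theta$ so that $\theta\ge1-\delta$. Given all letters to its right, a word of length $d$ has probability between $\delta^d$ and $\theta^d$. The continuity of $g$ also gives the distortion bound $g(w|x)\le Cg(w|y)$ for all $w,x,y$. The suffixes with a given prefix form a subinterval of $[0,1]$, called a cylinder.

Comets, Fernández and Ferrari [3, Section 4] prove the following, here with time reversed. A kernel that is bounded below and has exponentially decaying variations determines a unique stationary text. This text is a stationary function of independent uniform variables $\xi_t$, and $\omega_0,\dots,\omega_d$ are determined by $\xi_0,\dots,\xi_{2d}$ except with probability exponentially small in $d$. This gives A1.

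For small $r$, put
$$d=\Big\lfloor\frac{\log(1/r)}{2\log(1/\delta)}\Big\rfloor .$$
Cylinders of words of length $d$ have length at least $r^{1/2}$. If $|X_0-X_k|\le r$, there are two possibilities. Either $X_0$ is within $r$ of an endpoint of such a cylinder, which has probability at most $2r^{1/2}$. Or the two suffixes share $d$ letters, which has probability at most $\theta^d$, as one sees by revealing the letters from right to left. This proves A2.

To prove (15) for $l=k$, condition on $\omega'$ and on $\omega_k,\omega_{k+1},\dots$. These determine the second event, which has probability at most $2r$. The first event confines the word $\omega_0\cdots\omega_{(k\wedge d)-1}$ to at most two values. Its conditional probability is therefore at most $2\theta^{k\wedge d}$.

Let $l\ne k$, and fix a small $\beta>0$. Partition $[0,1]$ into the cylinders of the shortest prefixes of probability at most $r^{1-\beta}$. By the distortion bound, there are $O(r^{\beta-1})$ cells. Hence the probability that $|X_0-X_0'|\le r$ with $X_0$ and $X_0'$ in different cells is $O(r^{1+\beta})$. Similarly, the probability that $|X_k-X_l'|\le r$ without a match of the first $d$ letters is $O(r^{3/2})$.

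What remains is at most $r^{1-\beta}$ times the probability of such a match when $\omega$ is sampled first and $\omega'$ is conditioned to lie in the cell of $\omega$. Let $w$ be the word of this cell and $d'=\lfloor d/3\rfloor$. Among the positions $l,\dots,l+d-1$, some $d'$ consecutive ones lie entirely inside $w$, entirely to its left, or entirely to its right.

In the first case, $\omega$ agrees at these positions with its own shift by $k-l\ne0$. This has probability at most $d\theta^{d'}$. In the other two cases, the match has probability at most $C\theta^{d'}$ given $\omega$, by the distortion bound. For small $\beta$, we have $r^{1-\beta}d\theta^{d'}=O(r^{1+\beta})$. ∎

*Proof of Theorem 2.* We use the constant $c$ of Lemma 10 throughout. Let $j\ne k$ lie in one block, let $i,i'$ lie in another, and let $r=3r_a$. The probability that $Y_i$ is within $r$ of $Y_j$ and $Y_{i'}$ is within $r$ of $Y_k$ is at most
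$$Cr\big(r^c+e^{-c|k-j|}\mathbf 1_{\{i'-i=k-j\}}\big).\tag{16}$$
For $i=i'$ this follows from A2. Otherwise, it follows from (15) if all four indices are inner, since circular distance adds only $O(r^2)$. If one index is outer, its key is an independent uniform variable and the probability is $4r^2$.

Summing over $i$ and $i'$ gives
$$\mathbf E\chi_a(Y_j,Y_k)\lesssim B(aB)^{-c}+e^{-c|j-k|},\tag{17}$$
without the last term in the diffuse case.

Let $k_0=\lceil(\log\ell)^{3/2}\rceil$. By (13) and (17), $w_a\le Ck_0/(Ba^2)$ for $aB\ge\sqrt N$. For smaller $a$ we use $w_a\lesssim a^{-2}$. Thus the second sum in (7), with $n'=n$, is $O(k_0n)=o(n\log n)$. By (10), it suffices to show that
$$au_a\to\sigma^2\quad\text{uniformly in }a.\tag{18}$$

We use (8). Both neighbours of $Y_j$ lie in the same block with probability $\lesssim aB^2r_a^{1+c}$, which is negligible. Hence $\nu_a(j,j)=2+O(\varepsilon)$. Also, by R1,
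$$\nu_a(j,k)\le4\,\mathbf E\chi_a(Y_j,Y_k)+\varepsilon .$$
By (17), this is negligible for $|j-k|>k_0$. In the diffuse case it is negligible for all $j\ne k$, so (18) holds with $\sigma^2=2$.

For a Gibbs text, the pairs containing an outer index make a negligible contribution to (8). It remains to prove that
$$\nu_a(j,j+k)=2\pi_k+O(\varepsilon)\tag{19}$$
for $1\le k\le k_0$ and inner $j,j+k$.

By exchangeability, the left side of (19) is the expected number of pairs, consisting of a neighbour of $Y_j$ and a neighbour of $Y_{j+k}$ among the first $a$ blocks, that lie in a common block. Give each block its own independent text, such that block and text have the joint law of $(\mathbf Y_1,\omega)$. Replace every key by the corresponding true suffix. The pair $(Y_j,Y_{j+k})$ becomes $(x,y)$, where $x=wy$ for a word $w$ of length $k$.

Let *near* mean within $2r_a$, and put $d=\lfloor(\log\ell)^{7/4}\rfloor$, so that $d\ge k_0$. The following statements fail with negligible probability.

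- (a) No old or new key with an outer index is near $x$ or $y$. The replacement does not change the indices of their neighbours.
- (b) Neither $x$ nor $y$ is near an endpoint of the cylinder of a word of length $d$.
- (c) If a block has its key $i$ near $x$ and its key $i'$ near $y$, then $i'=i+k$.

Indeed, the three probabilities are $\lesssim aLr_a$, $O(\delta^{-d}r_a)$ and, by (15), $O(aB^2r_a^{1+c})$.

Under (a)–(c), the number of pairs in a common block equals the number of neighbours of $y$ that are preceded by $w$ in their text. To see this, suppose that the right neighbour $z$ of $y$ is preceded by $w$. By (a), $wz$ is a key of the same block, and it lies to the right of $x$. By (a) and (b), the right neighbour of $x$ has the form $wz'$ with $z'$ a key. Since $y<z'\le z$, we get $z'=z$. The same argument applies on the left.

Conversely, suppose that a neighbour of $x$ shares a block with a neighbour $z$ of $y$. By (b) and (c), it equals $wz$. In particular, the two neighbours lie on the same side.

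It remains to compute the probability that the right neighbour of $y$ is preceded by $w$. Let $J$ be the arc from $y$ to its right neighbour among blocks $2,\dots,a$, truncated at length $2r_a$. Let $X_1,\dots,X_B$ be the keys of the first block. By symmetry, the probability equals
$$a\sum_{i\le B}\mathbf P(X_i\in J,\ X_i\text{ is preceded by }w)+O(\varepsilon).$$
Here the overcount is at most
$$a\sum_{i\ne i'}\mathbf P(X_i\text{ and }X_{i'}\text{ are near }y)\le CaB^2r_a^{1+c}.$$
For the same reason, $a\sum_i\mathbf P(X_i\in J\mid y)$ differs from $1$ by a negligible amount in $L_1$.

Given $w$, $y$, $J$ and the suffix $X_i$, the probability that $X_i$ is preceded by $w$ is $g(w|X_i)$. If $X_i\in J$ and $y$ satisfies (b), this equals $g(w|y)+O(\theta^d)$. The required probability is therefore
$$\mathbf Eg(w|y)+O(\varepsilon)=\pi_k+O(\varepsilon).$$
The left neighbour contributes the same amount, which proves (19).

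Summing over positive and negative lags in (8) gives (18) with $\sigma^2=2+4\sum_{k\ge1}\pi_k$. The series converges because $\pi_k\le\theta^k$. For a memoryless text $\pi_k=q^k$, which gives the values in the table. ∎
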